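# Inversion of the Fourier–Mukai transform of instantons by a rank count

Claude

*Autonomous unpublished manuscript*

**Abstract** — Bartocci, Bruzzo and Hernández Ruipérez showed that, on certain K3 surfaces, the Fourier–Mukai transform defined by a moduli space of rank 2 instantons is invertible and preserves irreducibility. We give a short proof of both statements at once. Since instantons are completely reducible, inverting the transform comes down to comparing ranks. The proof uses neither derived categories nor a description of the surface as a moduli space on its dual.

### Inversion de la transformation de Fourier–Mukai des instantons par un calcul de rangs

**Résumé** — Nous donnons une preuve courte des théorèmes d'inversibilité et d'irréductibilité de Bartocci, Bruzzo et Hernández Ruipérez pour les instantons sur certaines surfaces K3. Les instantons étant complètement réductibles, tout se ramène à une comparaison de rangs. La preuve n'utilise ni les catégories dérivées, ni la description de la surface comme espace de modules sur sa duale.

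## 1. The transform of an instanton

Let $X$ and $Y$ be compact connected hyperkähler surfaces, and give $X\times Y$ the product hyperkähler structure. We write $\pi$ and $\hat\pi$ for the projections onto $X$ and $Y$, and omit pull-backs by these maps from the notation.

An *instanton* on any of these three manifolds is a Hermitian vector bundle with a unitary connection whose curvature has type $(1,1)$ for every complex structure of the hyperkähler sphere. On a surface, this is anti-self-duality. We single out one complex structure. Instantons are then holomorphic bundles, and cohomology, $\operatorname{Hom}$ and $\operatorname{End}$ refer to that structure.

Two standard facts about instantons $A,B$ on $X$ or on $Y$ will be used throughout.

**(a)** Holomorphic sections are parallel, because $\nabla^*\nabla=2\bar\partial^*\bar\partial$. Hence Schur's lemma holds. Every instanton is an orthogonal sum of irreducible ones, and $A$ is irreducible if and only if $\operatorname{End}A=\mathbb C$. If $A$ is irreducible, a non-zero homomorphism $A\to B$ or $B\to A$ makes $A$, with its metric and connection, a direct summand of $B$.

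**(b)** The canonical bundle is trivial, so Serre duality gives $h^i(A)=h^{2-i}(A^*)$. Thus $\chi(A)=\chi(A^*)$ and, by (a), $h^2(A)=h^0(A)$.

Fix an instanton $Q$ on $X\times Y$, with restrictions $Q_y$ to $X\times\{y\}$ and $Q_x$ to $\{x\}\times Y$. An instanton $E$ on $X$ is IT$_1$ if $H^0(X,E\otimes Q_y)=H^2(X,E\otimes Q_y)=0$ for all $y$. By (a) and (b), this says that $E$ has no irreducible summand in common with any $Q_y^*$.

In that case the harmonic $(0,1)$-forms with values in $E\otimes Q_y$ are the fibres of a bundle $\widehat E$ on $Y$, of rank $-\chi(E\otimes Q_y)$. It carries the $L^2$ metric and the connection $P\nabla$, where $\nabla$ is covariant differentiation along $Y$ and $P$ is the fibrewise $L^2$ projection. This is the *Fourier–Mukai transform* of $E$. It respects direct sums.

Exchanging $X$ and $Y$, and replacing $Q$ by $Q^*$, gives a transform $F\mapsto\check F$ in the opposite direction. An instanton $F$ on $Y$ is IT$_1$ when it has no irreducible summand in common with any $Q_x$.

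**Theorem 1.** *If $E$ is an* IT$_1$ *instanton on $X$, then $\widehat E$ is an instanton on $Y$. Its underlying holomorphic bundle is $R^1\hat\pi_*(E\otimes Q)$.*

A proof through twistor spaces is sketched in [3]; see also [5]. We follow instead the idea of [8, §3.2] and [4, §2.4], that the transform does not depend on the complex structure, but we use 1-forms in place of spinors. The argument is local on $Y$.

*Proof.* Put $W=E\otimes Q$. The quaternions act on the 1-forms of $X$ by $I\alpha=-\alpha\circ I$. Set
$$\mathcal H_y=\{\alpha\in\Omega^1(X,W_y):\ \nabla^*(q\alpha)=0\ \text{ for all }q\in\mathbb H\}.$$
Choose any complex structure $I$ and complete it to a triple $I,J,K$. Write $\widehat E^{I}$ for the transform formed with $I$; by (a) and (b), the IT$_1$ condition does not depend on $I$.

Up to sign, $\nabla^*(J\alpha)$ and $\nabla^*(K\alpha)$ are the contractions of $d^\nabla\alpha$ with the Kähler forms of $J$ and $K$. So a form of type $(0,1)$ for $I$ lies in $\mathcal H_y$ exactly when $\bar\partial^*\alpha=0$ and $\bar\partial\alpha=0$. The two eigenspaces of $I$ in $\mathcal H_y$ are therefore $\widehat E^{I}_y$ and $\widehat E^{-I}_y$, and $J$ exchanges them.

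Give $\mathcal H$ the projected connection. The quaternions commute with the projection and with differentiation along $Y$, so
$$\mathcal H\cong\widehat E^{I}\oplus\widehat E^{I}$$
as bundles with connection, for every $I$. It now suffices to show that the curvature of $\widehat E^I$ has type $(1,1)$ for $I$. Then $\mathcal H$ is an instanton, and so is its summand $\widehat E$.

Let $w_1,w_2$ be local $I$-holomorphic coordinates on $Y$, and put $D_j=\nabla_{\partial/\partial\bar w_j}$. As $W$ is $I$-holomorphic, the $D_j$ commute with each other and with $\bar\partial_X$. They therefore act on smooth families of $\bar\partial_X$-closed $(0,1)$-forms modulo exact ones, a space which $P$ identifies with the sections of $\widehat E^I$. Hence $PD_1$ and $PD_2$ commute on these sections. So the curvature has no $(0,2)$ part, and by unitarity no $(2,0)$ part.

Finally, let $U\subset Y$ be a coordinate neighbourhood and $\beta+\sum f_j\,d\bar w_j$ a $\bar\partial$-closed $W$-valued $(0,1)$-form on $X\times U$. Then $D_j\beta=\bar\partial_Xf_j$, so $P\beta$ is a holomorphic section of $\widehat E$. This defines a map $R^1\hat\pi_*W\to\widehat E$, which is bijective on fibres by base change. ∎

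The two transforms are linked by the usual adjunction (compare [4, Prop. 9]). We need it only in the following form.

**Lemma 1** (Reciprocity). *Let $E$ and $F$ be instantons on $X$ and $Y$. Then*
$$H^i(Y,\widehat E\otimes F^*)\ \cong\ H^{i+1}(X\times Y,E\otimes Q\otimes F^*)\ \cong\ H^i(X,E\otimes\check F^*),$$
*the first isomorphism holding when $E$ is* IT$_1$ *and the second when $F$ is* IT$_1$.

*Proof.* If $E$ is IT$_1$, the only non-zero direct image of $E\otimes Q$ on $Y$ is $R^1\hat\pi_*(E\otimes Q)=\widehat E$. If $F$ is IT$_1$, Serre duality on the fibres shows that the only non-zero direct image of $Q\otimes F^*$ on $X$ is $R^1\pi_*(Q\otimes F^*)=\check F^*$. Apply the Leray spectral sequences of $\hat\pi$ and $\pi$. ∎

## 2. Invertibility and irreducibility on a K3 surface

For a torus and its dual, the transform is invertible [6, 8, 16]. The main results of [3], Theorems 2 and 3 below, are the analogues for certain K3 surfaces.

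Their proof in [4] composes the two kernels in the derived category, using Mukai's computation on $Y\times Y$ [15, Prop. 4.10]. To reverse the roles of $X$ and $Y$, it constructs the bundles explicitly and shows that $X$ is a moduli space of stable bundles on $Y$. That step can be replaced by Bridgeland's criterion for derived equivalences [7], on which Maciocia's treatment [14] rests. Huybrechts [9] deduces the preservation of stability from the equivalence, by viewing stable bundles as simple objects of an abelian category; this is the earlier work closest in spirit to ours. Li [12] gives an analytic proof of inversion under an additional non-singularity assumption.

From these arguments we keep only the adjunction and a one-point version of Mukai's computation (Lemma 2). The remainder is replaced by two counts (Lemmas 3 and 4), which we have not found in the literature.

Let $X$ be a K3 surface equipped with:

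(i) a Ricci-flat Kähler form $\Phi$ in an ample class $H$ with $H^2=2$;

(ii) a line bundle $L$ whose class $\ell$ satisfies $\ell\cdot H=0$ and $\ell^2=-12$. Having degree zero, $L$ is an instanton.

Let $\mathcal M$ be the moduli space of irreducible instantons $A$ on $X$ of rank 2, with $\det A=L$ and $c_2(A)=-1$. Write $[x]$ for the class of a point. Such an $A$ satisfies
$$\operatorname{ch}A=1+\operatorname{ch}L+[x],\qquad \chi(A)=-1,\qquad\chi(A^*\otimes A)=0,\tag{1}$$
the last two equalities by Riemann–Roch.

We use the standard local description of $\mathcal M$ and of the Atiyah–Singer bundle ([1], [11], [8, Prop. 5.2.17]; see [12, §2] for a summary).

- The space $\mathcal M$ is a hyperkähler surface for the $L^2$ metric. Its tangent vectors at $A$ are the $\mathfrak{su}(A)$-valued 1-forms $a$ with $\nabla^*a=0=d^+a$, and $Ia=-a\circ I$.
- The Kodaira–Spencer map $a\mapsto[a^{0,1}]$ is an isomorphism onto $H^1(X,A^*\otimes A)$.
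- There is a universal $SO(3)$-bundle $S$ on $X\times\mathcal M$, with a connection whose curvature is
$$\mathfrak R(\xi,\eta)=R_A(\xi,\eta),\qquad \mathfrak R(a,\xi)=a(\xi),\qquad \mathfrak R(a,b)=-2(\nabla^*\nabla)^{-1}\textstyle\sum_k[a(e_k),b(e_k)].$$
Here $\xi,\eta\in TX$, the $e_k$ form an orthonormal frame of $X$, and $R_A$ is the trace-free curvature of $A$.

Each of the three expressions is unchanged when $I$ is applied to both arguments, so $\mathfrak R$ has type $(1,1)$ for every $I$. Also $R_A\wedge\Phi=0$, so the form $\int_X\Phi\wedge\operatorname{tr}\mathfrak R^2$ used in [3] is a constant multiple of the $L^2$ Kähler form.

**Let $Y$ be a compact connected component of $\mathcal M$.** Compactness is part of the setting of [3], where the inverse transform is an index along $Y$. In Section 4 we check that $Y$ exists on the surfaces treated in [4], and that it is all of $\mathcal M$.

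The lift of $S$ to $U(2)$ needs some care (see [12, §2.3]), but Theorem 1 provides it. Over $X\times U$, with $U\subset Y$ a ball, $S$ lifts to a rank 2 instanton $Q_U$ with determinant $L$. For this kernel $\mathcal O_X$ is IT$_1$. By (1) and Theorem 1, its transform $\Lambda_U$ is an instanton of rank 1 on $U$.

Two such lifts are locally isomorphic, uniquely up to sign, and the sign cancels in $Q_U\otimes\Lambda_U^*$. These bundles therefore glue to an instanton $Q$ on $X\times Y$ with
$$\widehat{\mathcal O_X}=\mathcal O_Y,\qquad\det Q=L\otimes N,$$
where $N=\det Q_x$ is an instanton of rank 1 on $Y$. This is the normalized universal bundle of [3].

**Theorem 2** (Invertibility). *Let $E$ be an* IT$_1$ *instanton on $X$. Then $\widehat E$ is* IT$_1$*, and its transform is isomorphic to $E$ as a Hermitian bundle with connection.*

**Theorem 3** (Irreducibility). *Let $E$ be an irreducible instanton on $X$ with $(\operatorname{rk}E,\det E,c_2(E))\neq(2,L^*,-1)$. Then $E$ is* IT$_1$*, and $\widehat E$ is an irreducible instanton on $Y$.*

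## 3. The rank count

**Lemma 2.** *For $y\in Y$, the sheaf $R^i\hat\pi_*(Q_y^*\otimes Q)$ is the skyscraper $\mathbb C_y$ if $i=2$, and is zero otherwise. Consequently, if $F$ is an* IT$_1$ *instanton on $Y$, then $\check F$ is* IT$_1$ *and its transform has the same rank as $F$.*

*Proof.* By (a), (b) and (1), the bundle $Q_y^*\otimes Q_{y'}$ has no cohomology if $y'\neq y$, and has $(h^0,h^1,h^2)=(1,2,1)$ if $y'=y$.

By Grauert's theorem [2, Ch. III], near $y$ there is a finite complex of free sheaves that computes the direct images, and does so after any base change. After cancelling the matrix entries that are units at $y$, it takes the form
$$\mathcal O\xrightarrow{\ t\ }\mathcal O^2\xrightarrow{\ s\ }\mathcal O,\qquad t(y)=0,\quad s(y)=0.$$
Suppose that $dt(u)=0$ for some $u\in T_yY$. Then the identity of $Q_y$ extends to first order in the direction $u$, so the Kodaira–Spencer class of $u$ vanishes and $u=0$. The components $t_1,t_2$ of $t$ are thus local coordinates.

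Now $st=0$ forces $s=f\cdot(-t_2,t_1)$ for a holomorphic function $f$. Away from $y$ the map $s$ is onto, so $f$ has no zero there. A holomorphic function of two variables has no isolated zero, so $f$ is a unit. We have the Koszul complex of $y$, which proves the first assertion.

It follows that $H^*(X\times Y,Q_y^*\otimes Q\otimes F^*)$ is the fibre $F_y^*$, placed in degree 2. By the second isomorphism of Lemma 1, $Q_y^*\otimes\check F^*$ has cohomology only in degree 1, of dimension $\operatorname{rk}F$. By (b), the same is true of $\check F\otimes Q_y$. ∎

**Lemma 3.** *Let $E$ be an irreducible* IT$_1$ *instanton on $X$. If $\widehat E$ has an irreducible summand $F$ which is* IT$_1$*, then $\widehat E=F$ and $\check F\cong E$.*

*Proof.* By Lemma 1, $\operatorname{Hom}(\check F,E)\cong\operatorname{Hom}(F,\widehat E)\neq0$, so $E$ is a summand of $\check F$. Transforming, we obtain inclusions of summands
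$$F\subset\widehat E\subset\widehat{\check F}.$$
The two ends have equal rank by Lemma 2, so all three bundles coincide. Lemma 1 now gives $\operatorname{End}\check F\cong\operatorname{Hom}(F,\widehat{\check F})=\mathbb C$. Thus $\check F$ is irreducible, and equals its summand $E$. ∎

**Lemma 4.** *If $E$ is a non-zero* IT$_1$ *instanton on $X$, then $\widehat E$ has an irreducible summand which is* IT$_1$.

*Proof.* We first treat $\mathcal O_X$ and $L^*$, which are IT$_1$ because they have rank 1. We know that $\widehat{\mathcal O_X}=\mathcal O_Y$. As $Q$ has rank 2, we have $L^*\otimes Q\cong Q^*\otimes N$, and $R^1\hat\pi_*Q^*\cong\mathcal O_Y$ by Serre duality. Hence $\widehat{L^*}\cong N$.

By Riemann–Roch, $\chi(X\times Y,G\otimes Q)$ depends linearly on $\operatorname{ch}G$ for bundles $G$ on $X$, and the class $[x]$ contributes $\chi(Q_x)$. Apply this to $\operatorname{ch}Q_y^*=1+\operatorname{ch}L^*+[x]$. Lemmas 1 and 2 give
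$$1=-\chi(\mathcal O_Y)-\chi(N)+\chi(Q_x).$$
So $Q_x$ is never $\mathcal O_Y\oplus N$. Since $\det Q_x=N$, neither $\mathcal O_Y$ nor $N$ is a summand of any $Q_x$, that is, both are IT$_1$. By Lemma 3,
$$\check{\mathcal O}_Y\cong\mathcal O_X,\qquad\check N\cong L^*,\qquad\text{and so}\qquad\chi(Q_x)=-\operatorname{rk}\check{\mathcal O}_Y=-1.\tag{2}$$

For instantons $F$ on $Y$, consider the additive function
$$\rho(F)=\chi(F)+\chi(F\otimes N^*)+\operatorname{rk}F.$$
By Lemma 1, (2) and (1),
$$\rho(\widehat E)=\chi(E)+\chi(E\otimes L)-\chi(E\otimes Q_y)=-\operatorname{rk}E\neq0.$$

On the other hand, $\rho$ vanishes on every irreducible $F$ which is not IT$_1$. Such an $F$ is a summand of some $Q_x$, and there are two cases.

- If $F=Q_x$, then $F\otimes N^*\cong Q_x^*$, and $\rho(F)=2\chi(Q_x)+2=0$.
- If $Q_x=F\oplus F'$ with $F$ and $F'$ of rank 1, then $F\otimes N^*\cong F'^*$, and $\rho(F)=\chi(Q_x)+1=0$.

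Some irreducible summand of $\widehat E$ must therefore be IT$_1$. ∎

*Proof of Theorems 2 and 3.* Let $E$ be irreducible and IT$_1$. By Lemmas 4 and 3, $\widehat E$ is irreducible and IT$_1$, and its transform is isomorphic to $E$. Theorem 2 follows by taking orthogonal direct sums.

An irreducible instanton which is not IT$_1$ is one of the $Q_y^*$. It thus has rank 2, determinant $L^*$ and $c_2=-1$. This proves Theorem 3. ∎

## 4. On the hypotheses

**The component $Y$ is all of $\mathcal M$.** If $A\in\mathcal M\setminus Y$, then $A^*$ is IT$_1$, and its transform has rank $-\chi(A^*\otimes Q_y)=0$. This contradicts Lemma 4.

**A compact component exists** when $X$ has no nodal curve of degree at most 2, which is the standing assumption of [4, §3.1]. We use three general results.

- For any polarization, a primitive isotropic Mukai vector of positive rank and type $(1,1)$, here $(2,\ell,-3)$, is that of a $\mu$-semistable sheaf [15, Thm. 5.1].
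- Moduli spaces of Gieseker semistable sheaves are projective [10].
- The space $\mathcal M$ is homeomorphic to the moduli space of $\mu$-stable bundles with the same invariants [13].

It is therefore enough to show that every $\mu$-semistable sheaf $G$ with these invariants is $\mu$-stable and locally free.

If $G$ is not $\mu$-stable, it is an extension of two torsion-free sheaves of rank 1 and degree 0. Their classes satisfy $d+d'=\ell$ and $d\cdot d'\le c_2(G)=-1$. Hence $d$ and $d'$ are non-zero and $d^2+d'^2\ge-10$. Both squares are even, and negative by the Hodge index theorem. Neither is $-2$, since $H$ is ample. So we may assume that $d^2=-4$. Then $d+H$ has square $-2$ and degree 2. It is thus effective and contains a nodal curve of degree at most 2, a contradiction.

So $G$ is $\mu$-stable, and $G^{**}$ is simple. Riemann–Roch then gives $4\operatorname{length}(G^{**}/G)=\chi(G^{**},G^{**})\le2$, so $G$ is locally free.

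**Theorem 2 is a statement about instantons**, and it fails for general connections. Give $\mathcal O_X$ the metric $e^{-\varphi}$ and its Chern connection. The double transform is $\mathcal O_X$ with another metric $e^{-\varphi'}$, and an isomorphism of connections would make $\varphi'-\varphi$ constant. But the derivative of $\varphi\mapsto\varphi'$ at $0$ is a composite of two integral operators with smooth kernels, namely the pointwise squared norms of the unit harmonic forms. It is therefore compact, and cannot be the identity modulo constants. The equivalence of derived categories in [4, 7], which disregards connections, is a separate statement and is not reproved here.
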